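\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A short proof of the classification of vacuum static spaces with harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of J.~Kim's local classification of vacuum static spaces $(M^n,g,f)$, $n\geq 3$, with harmonic curvature. Nearby level sets of $f$ are deformations of one another by a single Codazzi tensor, so their sectional curvatures are given by a closed formula. Subtracting two Ricci equations along one normal geodesic then shows that this tensor has at most one distinct nonzero eigenvalue. Hence it is parallel, and the classification follows.
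\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n$, with Levi-Civita connection $\nabla$, Ricci tensor $r$ and scalar curvature $R$. We call $(M,g,f)$ a \emph{vacuum static space} when $f$ is a non-constant smooth solution of
\begin{equation}\label{static}
\nabla df=f\Big(r-\frac{R}{n-1}\,g\Big).
\end{equation}
This equation describes the static Einstein space-times $-f^2dt^2+g$, and also the cokernel of the linearized scalar curvature map \cite{FM}. The metric has \emph{harmonic curvature} when its curvature tensor is divergence free or, equivalently, when $r$ is a Codazzi tensor \cite[Chap.~16]{Be}.

\medskip
The locally conformally flat solutions of (\ref{static}) were determined by Kobayashi \cite{Ko} and Lafontaine \cite{La}, and Bach-flat ones were studied by Qing and Yuan \cite{QY}. Under harmonic curvature, Kim and Shin \cite{KS} settled dimension four, and Kim \cite{Ki2,Ki3} settled the case of at most three Ricci eigenvalues. Li \cite{Li1} treated $n\geq5$ by way of a multiply warped product structure; as noted in the revised version of \cite{Li2}, that structure has to be assumed. The short proof of an eigenvalue bound for Ricci solitons by Borges, Hor\'acio and dos Santos \cite{BHS} makes a similar assumption. The general static case is due to Kim \cite[Theorem 1]{Ki}, and our purpose is to give a simple proof of his result.

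\begin{theorem}[Kim]\label{main}
Let $(M^n,g,f)$, $n\geq3$, be a vacuum static space with harmonic curvature, complete or not. Every point of the open dense set $\Omega=\{f\neq0,\ df\neq0\}$ has a neighborhood $V$ of one of the following types.

\smallskip
{\rm (i)} $(V,g)$ is a domain in the Riemannian product of $(N^{k-1},p^2\tilde g_1)$ with a vacuum static space
$(W^{n-k+1}=I\times U^{n-k},\ ds^2+h(s)^2\tilde g_2,\ f)$. Here $I$ is an open interval,
\[
r^{\tilde g_1}=(k-2)k_2\,\tilde g_1,\quad r^{\tilde g_2}=(n-k-1)k_n\,\tilde g_2,\quad
\frac{(k-2)k_2}{p^2}=\frac{R}{n-1},\quad f=ch',
\]
and
\begin{align*}
(h')^2+\frac{Rh^2}{(n-1)(n-k+1)}+\frac{2c_2h^{-n+k+1}}{n-k-1}&=k_n\quad\text{if } n-k\geq2,\\
(h')^2+\frac{Rh^2}{2(n-1)}&=c_3\quad\text{if } n-k=1,
\end{align*}
where $p,k_2,k_n,c,c_2,c_3$ are constants.

\smallskip
{\rm (ii)} $(V,g)$ is a domain in $(I\times N^{n-1},\ ds^2+h(s)^2g_N)$, where, for constants $k$ and $a$,
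\[
r^{g_N}=(n-2)k\,g_N,\qquad (h')^2+\frac{Rh^2}{n(n-1)}+\frac{2a}{(n-2)h^{n-2}}=k .
\]

{\rm (iii)} $(V,g)$ is Einstein, $g=ds^2+f'(s)^2\tilde g$ with $\tilde g$ Einstein, and $f''=-\frac{R}{n(n-1)}f$.

\smallskip
{\rm (iv)} $(V,g)$ is a domain in a Riemannian product $(N_1^k,g_1)\times(N_2^{n-k},g_2)$, where
\[
r^{g_1}=\Big(1-\frac1k\Big)\frac{R}{n-1}\,g_1,\qquad r^{g_2}=\frac{R}{n-1}\,g_2,\qquad f''=-\frac{R}{k(n-1)}f .
\]
\end{theorem}

The main difficulty is to show that a level set of $f$ has at most one distinct nonzero principal curvature. In \cite{Ki} this is done by building a refined Ricci eigenframe and computing all its connection coefficients. The differential equation for $f$ is then integrated twice, and the resulting rational and logarithmic terms are compared, separately for $R\neq0$ and $R=0$. The classification itself is finally quoted from \cite{Ki2,Ki3}.

Two observations replace this work. First, the metrics of the level sets have the form $g_0(B\,\cdot,B\,\cdot)$ with $B$ a Codazzi tensor. This gives their sectional curvatures at once, without connection coefficients and without any product structure. Second, no integration is needed for the eigenvalue bound. If there were two distinct nonzero principal curvatures, subtracting Ricci equations would make $f^2$ a polynomial of degree at most two in $t=\int f\,ds$, which the constancy of $R$ forbids. The argument takes place on a single geodesic, so we need not know beforehand that the eigenvalues are smooth or constant on level sets. No earlier classification is used.

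Several ingredients are borrowed. The variable $t$, the form $t'/(t+\mathrm{const})$ of the principal curvatures, and the idea of examining partial fractions in $t$ come from \cite{Ki}. For multiply warped products, differences of Ricci equations are used in \cite{Li1}, and poles of Ricci equations in \cite{Ho}. Lemma~\ref{normal} is found in \cite{KS,Ki}, following \cite{CC}; Lemma~\ref{change} is classical \cite{Hi,HV}; and the last step of Lemma~\ref{parallel} is a standard fact about Codazzi tensors, cf.\ \cite{De}. We prove all that we use of these. Apart from the basic identities of Riemannian geometry, we rely only on unique continuation and the local de Rham theorem, both stated where they are applied.

\medskip
Section 2 contains the preliminaries. In Section 3 we compute the metric near a level set and derive two scalar equations, which are analyzed in Section 4. Theorem~\ref{main} is proved in Section 5.

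\section{Preliminaries}

From now on $(M,g,f)$ is as in Theorem~\ref{main}. We write $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A self-adjoint endomorphism field $A$ is \emph{Codazzi} if
\begin{equation}\label{codazzi}
\nabla_X(AY)-\nabla_Y(AX)=A[X,Y].
\end{equation}
As $r$ is Codazzi, $dR=\operatorname{div}r=\frac12dR$, so $R$ is constant. Viewing $r$ as an endomorphism, put
\[
\rho=\frac{R}{n-1},\qquad A=r-\rho\,\Id .
\]
Then $A$ is Codazzi, $\tr A=-\rho$, and (\ref{static}) reads $\nabla_X\nabla f=fAX$.

\begin{lemma}\label{normal}
The set $\Omega$ is open and dense. Each $q\in\Omega$ has a neighborhood $V=I\times\Sigma$, with $\Sigma$ connected and $q\in\{0\}\times\Sigma$, on which $g=ds^2+g_s$, $f=f(s)\neq0$ and $f'>0$. For $E=\partial_s$ and $X\perp E$,
\begin{equation}\label{radial}
AE=\frac{f''}{f}\,E,\qquad \nabla_XE=\frac{f}{f'}\,AX,\qquad \Rm(X,E)E=-AX .
\end{equation}
\end{lemma}

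\begin{proof}
If the open set $\Omega=\{d(f^2)\neq0\}$ is not dense, then $f$ equals a constant $c$ on some nonempty open set. Since $\Delta f=-\rho f$, we get $\rho c=0$, so $u=f-c$ solves $\Delta u+\rho u=0$ on $M$. On a connected manifold, a solution of this equation which vanishes on a nonempty open set vanishes identically \cite{Ar}. This is impossible, as $f$ is not constant.

Differentiating $\nabla_X\nabla f=fAX$ and using (\ref{codazzi}), we obtain
\begin{equation}\label{ricciid}
\Rm(X,Y)\nabla f=X(f)\,AY-Y(f)\,AX .
\end{equation}
Near $q$, take $X\perp\nabla f$ and $Y=\nabla f$, and pair (\ref{ricciid}) with $\nabla f$. This gives $g(AX,\nabla f)=0$, hence $X|\nabla f|^2=0$. So $|\nabla f|$ is locally a function of $f$, and $df/|\nabla f|=ds$ for a function $s$ with $s(q)=0$. The unit gradient field $E=\nabla s$ satisfies $\nabla_EE=0$. Its flow, started on a small connected piece $\Sigma$ of $\{s=0\}$, gives the product neighborhood. Finally, (\ref{radial}) follows by inserting $\nabla f=f'E$ into (\ref{static}) and (\ref{ricciid}).
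\end{proof}

\begin{lemma}\label{change}
Let $B$ be an invertible Codazzi tensor on a Riemannian manifold $(\Sigma,g_0)$, and let $\hat g=g_0(B\,\cdot,B\,\cdot)$. Let $e_i,e_j$ be $g_0$-orthonormal eigenvectors of $B$ at a point, with eigenvalues $b_i,b_j$. If their plane has sectional curvature $K_{ij}$ for $g_0$, then it has sectional curvature $K_{ij}/(b_ib_j)$ for $\hat g$.
\end{lemma}

\begin{proof}
Let $D$ be the Levi-Civita connection of $g_0$. The connection $\hat D_XY=B^{-1}D_X(BY)$ preserves $\hat g$, and it is torsion free by the Codazzi equation. So the curvature of $\hat g$ is $B^{-1}\Rm^{g_0}(X,Y)B$, and $\hat g(\Rm^{\hat g}(e_i,e_j)e_j,e_i)=b_ib_jK_{ij}$. Now divide by $|e_i\wedge e_j|^2_{\hat g}=b_i^2b_j^2$.
\end{proof}

\section{The metric near a level set}

Fix $V=I\times\Sigma$ as in Lemma~\ref{normal}, and identify each slice $\{s\}\times\Sigma$ with $\Sigma$. By (\ref{radial}), the self-adjoint tensor $A$ preserves $E^\perp=T\Sigma$. Define
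\[
L=\frac{1}{f'(0)}\,A\big|_{T(\{0\}\times\Sigma)},\qquad t(s)=\int_0^sf(u)\,du,\qquad B=\Id+t(s)L .
\]
The tangential part of (\ref{codazzi}) along $\{s=0\}$ says that $L$ is Codazzi on $(\Sigma,g_0)$. Hence so is $B$, for each fixed $s$.

\begin{lemma}\label{metric}
The tensor $B$ is positive definite, and
\begin{equation}\label{gs}
g_s=g_0(B\,\cdot,B\,\cdot),\qquad A|_{E^\perp}=f'B^{-1}L .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be a vector field on $\Sigma$, extended to $V$ so that $[E,X]=0$. By (\ref{codazzi}) and (\ref{radial}),
\[
\nabla_E(AX)=\nabla_X(AE)=\frac{f''}{f}\,\nabla_XE=\frac{f''}{f'}\,AX .
\]
Thus $Y=AX/f'$ is parallel along the $s$-lines. So is $X-tY$, because $\nabla_EX=\nabla_XE=fY$. At $s=0$ these two fields equal $LX$ and $X$. If $P$ denotes parallel transport from $(0,x)$ to $(s,x)$, we therefore have $Y=PLX$ and $X=PX+tPLX=PBX$. So $B$ is invertible and $P=B^{-1}$. As $P$ is an isometry from $g_0$ to $g_s$, we obtain (\ref{gs}). Positivity follows by continuity from $B=\Id$ at $s=0$.
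\end{proof}

Now fix a point $x\in\Sigma$ and a $g_0$-orthonormal basis $e_2,\dots,e_n$ of $T_x\Sigma$ with $Le_i=\mu_ie_i$. Let $K_{ij}$ be the sectional curvature of $g_0$ on the plane of $e_i,e_j$. The $\mu_i$ and $K_{ij}$ are numbers, independent of $s$. Put
\[
b_i=1+t\mu_i,\qquad \sigma=\sum_{j=2}^n\frac{\mu_j}{b_j}.
\]

\begin{lemma}\label{equations}
For all $s\in I$ and $2\leq i\leq n$,
\begin{gather}
\frac{f''}{f}+f'\sigma+\rho=0,\label{trace}\\
\rho\,b_i+2f'\mu_i+f^2\mu_i\Big(\sigma-\frac{\mu_i}{b_i}\Big)=\sum_{j\neq i}\frac{K_{ij}}{b_j}.\label{ricci}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{radial}) and (\ref{gs}), the vectors $E$ and $E_i=e_i/b_i$ form an orthonormal eigenbasis of $A$ at $(s,x)$, with eigenvalues $f''/f$ and $f'\mu_i/b_i$. So (\ref{trace}) is the identity $\tr A=-\rho$.

By (\ref{radial}), the slice through $(s,x)$ has principal curvatures $f\mu_i/b_i$, and the plane of $E_i,E$ has curvature $-f'\mu_i/b_i$. By Lemma~\ref{change} and the Gauss equation, the plane of $E_i,E_j$ has curvature $(K_{ij}-f^2\mu_i\mu_j)/(b_ib_j)$ in $M$. Summing,
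\[
\rho+\frac{f'\mu_i}{b_i}=r(E_i,E_i)=-\frac{f'\mu_i}{b_i}+\sum_{j\neq i}\frac{K_{ij}-f^2\mu_i\mu_j}{b_ib_j}.
\]
Multiplication by $b_i$ gives (\ref{ricci}).
\end{proof}

\section{Analysis of the Ricci equations}

\begin{prop}\label{key}
At each $x\in\Sigma$, all nonzero eigenvalues of $L$ are equal.
\end{prop}

\begin{proof}
Since $t'=f\neq0$, we may regard $F=f^2$ as a function of $t$ on an open interval. With a dot for $d/dt$, we have $\dot F=2f'\neq0$ and $\ddot F=2f''/f$. Let $J=\{j:\mu_j\neq0\}$, and put $\tau_j=-1/\mu_j$ for $j\in J$, so that $b_j=\mu_j(t-\tau_j)$. Then (\ref{trace}) becomes
\begin{equation}\label{poles}
\sigma=\sum_{j\in J}\frac{1}{t-\tau_j}=-\frac{\ddot F+2\rho}{\dot F}.
\end{equation}
Let $\mathcal S$ be the real linear span of the functions $1$ and $1/(t-\tau_j)$, $j\in J$. It contains every $1/b_j$. So dividing (\ref{ricci}) by $\mu_i$ gives
\begin{equation}\label{span}
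\big(\rho t+\dot F+F\sigma\big)-\frac{F}{t-\tau_i}\ \in\ \mathcal S\qquad\text{for all } i\in J .
\end{equation}
The term in parentheses does not depend on $i$.

Suppose that the $\tau_j$ are not all equal. Given any $i\in J$, choose $l\in J$ with $\tau_l\neq\tau_i$. Subtracting the relations (\ref{span}) for $i$ and $l$, we find
\begin{equation}\label{F}
F\ \in\ (t-\tau_i)(t-\tau_l)\,\mathcal S .
\end{equation}
Thus $F$ is the restriction of a unique rational function. By (\ref{F}), this function is $O(t^2)$ at infinity, its poles in $\mathbb C$ lie among the $\tau_j$, and $\tau_i$ is not one of its poles. As $i\in J$ was arbitrary, $F$ is a polynomial of degree at most two. But then the right side of (\ref{poles}) has at most one pole, while the sum in (\ref{poles}) has at least two. This is a contradiction.
\end{proof}

\begin{lemma}\label{parallel}
Either $L=0$ on $\Sigma$, or $L\neq0$ is parallel on $(\Sigma,g_0)$ and $L^2=\mu L$ for a constant $\mu\neq0$.
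\end{lemma}

\begin{proof}
By (\ref{trace}), the function $\sigma(t)$ does not depend on $x$. Hence $\tr L=\sigma(0)$ and $\tr L^2=-\dot\sigma(0)$ are constant on $\Sigma$. If $\tr L^2=0$, then $L=0$. Otherwise Proposition~\ref{key} gives $L^2=\mu L$, where $\mu=\tr L^2/\tr L$ is a nonzero constant.

The form $C(X,Y,Z)=g_0((D_XL)Y,Z)$ is totally symmetric, since $L$ is Codazzi. Differentiating $L^2=\mu L$ gives
\[
C(X,LY,Z)+C(X,Y,LZ)=\mu\,C(X,Y,Z).
\]
If $Y$ and $Z$ lie in the same eigenspace, the left side is $0$ or $2\mu\,C(X,Y,Z)$, so $C(X,Y,Z)=0$. Among any three eigenvectors, two lie in the same eigenspace. Hence $C=0$.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q\in\Omega$, and let $V=I\times\Sigma$ be as above. If $L=0$, then (\ref{gs}) and (\ref{trace}) give $g=ds^2+g_0$, $r^{g_0}=\rho g_0$ and $f''=-\rho f$. This is (iv) with $k=1$.

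Otherwise, let $m\geq1$ be the multiplicity of the eigenvalue $\mu$ in Lemma~\ref{parallel}. By the local de Rham theorem, a Riemannian manifold whose tangent bundle is the orthogonal sum of two parallel distributions is locally the Riemannian product of their leaves. After shrinking $\Sigma$, we may thus write $(\Sigma,g_0)=(U^m,g_U)\times(N^{n-1-m},g_N)$, with $L=\mu\,\Id$ on $TU$ and $L=0$ on $TN$. Here $N$ is a point if $m=n-1$. Put $h=1+\mu t>0$. By Lemma~\ref{metric},
\[
g=ds^2+h(s)^2g_U+g_N,\qquad f=h'/\mu,\qquad r^{g_N}=\rho\,g_N .
\]
The factor $W=(I\times U,\ ds^2+h^2g_U)$ has dimension $m+1$ and scalar curvature $R-(n-1-m)\rho=m\rho$. So the restriction of (\ref{static}) to $W$ is the vacuum static equation of $W$.

Since $\sigma=m\mu/h$, equation (\ref{trace}) reads $h'''/h'+mh''/h+\rho=0$. Multiplying by $h^mh'$ and integrating, we get a constant $a$ with
\begin{equation}\label{ode}
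h''+\frac{\rho}{m+1}\,h=ah^{-m}.
\end{equation}
Any unit vector $e\in TU$ can serve as one of the $e_i$ in (\ref{ricci}), and then $K_{ij}=0$ for $e_j\in TN$. Multiplying (\ref{ricci}) by $h$ therefore gives
\[
r^{g_U}(e,e)=\rho h^2+2hh''+(m-1)(h')^2 .
\]
The left side is independent of $s$, and the right side depends only on $s$. So both equal a constant $\kappa$, and with (\ref{ode}) we obtain
\begin{equation}\label{first}
r^{g_U}=\kappa\,g_U,\qquad (m-1)\Big((h')^2+\frac{\rho\,h^2}{m+1}\Big)+2ah^{1-m}=\kappa .
\end{equation}

If $m=n-1$, then (\ref{first}) is assertion (ii), with fiber $U$ and $k=\kappa/(n-2)$.

If $m\leq n-2$, we obtain (i) with $k=n-m$, $\tilde g_1=g_N$, $\tilde g_2=g_U$, $p=1$ and $c=1/\mu$, as follows. For $k\geq3$ put $k_2=\rho/(k-2)$. For $k=2$ the factor $N$ is a curve, so $\rho=0$ and any $k_2$ will do. For $m\geq2$, (\ref{first}) is the required equation for $h$, with $c_2=a$ and $k_n=\kappa/(m-1)$. For $m=1$ the factor $U$ is a curve, so any $k_n$ will do, and $2a=\kappa=0$. Then (\ref{ode}) shows that $(h')^2+\rho h^2/2$ is a constant $c_3$.

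This covers all cases. The types overlap, and (iii) and the rest of (iv) arise when $a=0$. Indeed, the eigenvalues $f''/f=h'''/h'$ and $f'\mu/h=h''/h$ of $A$ on $TW$ then both equal $-\rho/(m+1)$ by (\ref{ode}). So $W$ is Einstein with constant $(1-\frac1{m+1})\rho$. For $m\leq n-2$ this is (iv) with $k=m+1$. For $m=n-1$ it is (iii), since $f'=-\rho h/(n\mu)$ is a nonzero constant multiple of $h$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BHS} V. Borges, M. A. R. M. Hor\'acio and J. P. dos Santos, \emph{The Ricci tensor of a gradient Ricci soliton with harmonic Weyl tensor}, arXiv:2510.11939.

\bibitem{CC} H.-D. Cao and Q. Chen, \emph{On locally conformally flat gradient steady Ricci solitons}, Trans. Amer. Math. Soc. 364 (2012), 2377--2391.

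\bibitem{De} A. Derdzi\'nski, \emph{Classification of certain compact Riemannian manifolds with harmonic curvature and non-parallel Ricci tensor}, Math. Z. 172 (1980), 273--280.

\bibitem{FM} A. E. Fischer and J. E. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. 42 (1975), 519--547.

\bibitem{HV} T. Hasanis and T. Vlachos, \emph{Hypersurfaces and Codazzi tensors}, arXiv:math/0604237.

\bibitem{Hi} N. Hicks, \emph{Linear perturbations of connexions}, Michigan Math. J. 12 (1965), 389--397.

\bibitem{Ho} M. A. R. M. Hor\'acio, \emph{Multiply warped products with harmonic Weyl tensor and zero radial Weyl curvature}, arXiv:2609.09759.

\bibitem{Ki2} J. Kim, \emph{Static and related critical spaces with harmonic curvature and three Ricci eigenvalues}, J. Korean Math. Soc. 57 (2020), 1435--1449.

\bibitem{Ki3} J. Kim, Erratum to \cite{Ki2}, J. Korean Math. Soc. 59 (2022), 649--650.

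\bibitem{Ki} J. Kim, \emph{Vacuum static spaces with harmonic curvature}, Math. Nachr. 299 (2026), 1249--1263. Our references are to the version arXiv:2308.15924.

\bibitem{KS} J. Kim and J. Shin, \emph{Four-dimensional static and related critical spaces with harmonic curvature}, Pacific J. Math. 295 (2018), 429--462.

\bibitem{Ko} O. Kobayashi, \emph{A differential equation arising from scalar curvature function}, J. Math. Soc. Japan 34 (1982), 665--675.

\bibitem{La} J. Lafontaine, \emph{Sur la g\'eom\'etrie d'une g\'en\'eralisation de l'\'equation diff\'erentielle d'Obata}, J. Math. Pures Appl. 62 (1983), 63--72.

\bibitem{Li1} F. Li, \emph{Vacuum static spaces with harmonic curvature}, arXiv:2102.01280.

\bibitem{Li2} F. Li, \emph{Rigidity of complete gradient steady Ricci solitons with harmonic Weyl curvature}, arXiv:2101.12681.

\bibitem{QY} J. Qing and W. Yuan, \emph{A note on static spaces and related problems}, J. Geom. Phys. 74 (2013), 18--27.

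\end{thebibliography}

\end{document}
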